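\documentclass[12pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\title{Multigraded Hilbert schemes in three variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Hilb}{\textup{Hilb}}
\newcommand{\Hom}{\textup{Hom}}
\newcommand{\Spec}{\textup{Spec}}
\newcommand{\Gr}{\textup{Gr}}
\newcommand{\GL}{\textup{GL}}
\newcommand{\SL}{\textup{SL}}
\newcommand{\PGL}{\textup{PGL}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem*{introA}{Theorem \ref{realize}}
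\newtheorem*{introB}{Theorem \ref{points}}
\newtheorem*{introC}{Corollary \ref{orbifold}}
\newtheorem*{introD}{Theorem \ref{manifold}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\maketitle

\begin{abstract}
We attach a moduli scheme of subspaces to a diagram drawn on a cylinder and prove that it is a multigraded Hilbert scheme of the polynomial ring in three variables. Our main result is that such a Hilbert scheme can consist of any given number of reduced points. Three is therefore the least number of variables for which a multigraded Hilbert scheme can be disconnected. The examples can also be realized as Hilbert schemes of points on cyclic orbifolds $[\AA^3/G]$. In a second application, we show that every singularity of the $\PGL_m$-representation scheme of a compact orientable three-manifold occurs, up to smooth morphisms, on a multigraded Hilbert scheme in three variables.
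\end{abstract}

\section{Introduction}

This article determines how many variables are needed for a multigraded Hilbert scheme to be disconnected. We take a finite collection $\DD$ of compact sets on a cylinder, each marked with a rank, and consider the scheme $\MM(\DD)$ that assigns a subspace to each set, with an inclusion wherever two sets meet. We identify $\MM(\DD)$ with a scheme of homogeneous ideals in $\ZZ[x,y,z]$ with fixed Hilbert function. Examples can then be produced by drawing. One family of drawings gives finite reduced schemes, and a second gives the representation schemes of three-manifold groups.

Haiman-Sturmfels \cite{HS} introduced the multigraded Hilbert scheme $\Hilb^h_S$, which parametrizes the homogeneous ideals with Hilbert function $h$ in a polynomial ring $S$ graded by an abelian group. Grothendieck's Hilbert scheme, toric Hilbert schemes and the $G$-Hilbert schemes of finite abelian groups are all special cases. For the standard grading these schemes are connected, by the work of Hartshorne \cite{Hartshorne} (see also Peeva-Stillman \cite{PS}). This fails for general gradings: Santos \cite{Santos} found a disconnected toric Hilbert scheme in $26$ variables, and there are bigraded examples in five variables coming from $\PP^2\times\PP^1$ \cite{CR}.

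With few variables the known results point the other way. Extending a theorem of Evain \cite{Evain}, Maclagan-Smith \cite{MS} proved that every nonempty multigraded Hilbert scheme in two variables is smooth and irreducible. The toric Hilbert scheme of a rank two lattice is smooth and irreducible by Maclagan-Thomas \cite{MT}, and this covers every positive $\ZZ$-grading in three variables. For a finite group $G\subset\SL(3,\CC)$, Bridgeland-King-Reid \cite{BKR} showed that $G$-$\Hilb(\CC^3)$ is irreducible. One is led to ask whether all multigraded Hilbert schemes in three variables are connected. We show that they are not.

We now describe the results more precisely. Give $S=\ZZ[x,y,z]$ the $\ZZ^2$-grading
\begin{equation}\label{grading}
\deg x=(1,0),\qquad \deg y=(1,1),\qquad \deg z=(1,N).
\end{equation}
For large $N$ the poset of degrees resembles $\ZZ^3$ at small scales, and the degrees with fixed first coordinate wind around a cylinder of circumference $N$. A few consecutive cylinders provide enough room to store a diagram. This leads to the main result of Section \ref{Diagrams}.

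\begin{introA}
For every diagram $\DD$ there exist an integer $N$ and a function $h\colon\ZZ^2\to\NN$ of finite support such that $\MM(\DD)\cong\Hilb^h_S$ for the grading \textup{(\ref{grading})}.
\end{introA}

\noindent Describing graded modules by incidences between subspaces is a familiar idea. Payne \cite{Payne} used it to prove Murphy's law for toric vector bundles, and Schmiermann \cite{Schmiermann} did the same for a torus-fixed locus of a Quot scheme of $\AA^4$. In three variables there are two difficulties. The incidences have to be drawn on a surface, and the Hilbert function does not directly prescribe any fixed subspace. We use the shift of monomials produced by travelling once around the cylinder to force a pair of opposite coordinate flags. Imposing Schubert conditions built from these flags gives the following.

\begin{introB}
For every $k\geq2$ there is a multigraded Hilbert scheme of $\ZZ[x,y,z]$ that is isomorphic to the disjoint union of $k$ copies of $\Spec(\ZZ)$. The grading may be taken to be a positive $\ZZ$-grading, and the Hilbert function to have finite support.
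\end{introB}

\begin{introC}
For every $k\geq 2$ there exist a finite cyclic group $G\subset\GL(3,\CC)$ and a representation $\rho$ of $G$ such that $\Hilb^\rho([\CC^3/G])$ consists of $k$ reduced points.
\end{introC}

\noindent Since Theorem \ref{points} holds over $\ZZ$, it gives disconnected examples over every field. By \cite{MS}, the number of variables cannot be lowered in either statement.

We then turn to local geometry. A Heegaard surface is a branched double cover of the sphere, and we draw its two sheets using subspaces and quotient spaces respectively. This turns a Heegaard diagram into a diagram in our sense.

\begin{introD}
Let $M$ be a compact connected orientable three-manifold, possibly with boundary, and let $m\geq2$. There exist an open subscheme $H^\circ$ of a multigraded Hilbert scheme of $\ZZ[x,y,z]$, a $\GL_m$-torsor $Y\to H^\circ$ and a smooth surjective morphism
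\[Y\longrightarrow\Hom(\pi_1(M),\PGL_m)\]
that is equivariant for the conjugation action on the target.
\end{introD}

\noindent In particular, multigraded Hilbert schemes in three variables have irreducible components that dominate curves of arbitrarily large genus (Corollary \ref{genus}).

Section \ref{Back} collects the facts we need about multigraded Hilbert schemes and Grassmannians. Diagrams and their moduli are the subject of Section \ref{Diagrams}. The disconnected examples are constructed in Section \ref{Disconnected}, and Section \ref{Three} treats three-manifold groups.

\subsubsection*{Conventions and Notation}
Schemes are defined over $\ZZ$ unless stated otherwise, and $R$ denotes an arbitrary commutative ring. We write $\NN=\{0,1,2,\ldots\}$. For a finite set $J\subset\ZZ$, let $V_J\subset R[t,t^{-1}]$ be the free $R$-module with basis $\{t^j\mid j\in J\}$. When an interval $[a,b]$ appears as a subscript it stands for its set of integer points. For $p,q\in\ZZ^3$ we put $|p|=p_1+p_2+p_3$, and we write $q\leq p$ if $p-q\in\NN^3$. The standard basis of $\ZZ^3$ is $\ee_1,\ee_2,\ee_3$.

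\section{Background}\label{Back}

\subsection{Multigraded Hilbert schemes}

Let $S$ be a polynomial ring over $\ZZ$ whose variables are assigned degrees in an abelian group $A$, and let $h\colon A\to\NN$ be a function. Consider the functor sending $R$ to the set of homogeneous ideals $I\subset R\otimes S$ for which $(R\otimes S_a)/I_a$ is locally free of rank $h(a)$ for all $a\in A$. By Theorem 1.1 of \cite{HS} it is represented by a quasiprojective scheme, the {\em multigraded Hilbert scheme} $\Hilb^h_S$. All our identifications are made at the level of this functor.

Now take $A=\ZZ/L\ZZ$ and $S=\ZZ[x,y,z]$. Over $\CC$ the grading is a diagonal action of the cyclic group $G=\mu_L$ on $\CC^3$, and $h$ lists the multiplicities of the characters in a representation $\rho$ of $G$. The complex fibre of $\Hilb^h_S$ then parametrizes the $G$-invariant subschemes of $\CC^3$ whose coordinate ring is isomorphic to $\rho$. We denote it by $\Hilb^\rho([\CC^3/G])$. When $\rho$ is the regular representation this is the $G$-Hilbert scheme.

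\subsection{Grassmannians}

By a {\em subspace of rank $r$} of a finite free $R$-module $V$ we mean a direct summand that is locally free of rank $r$. These are the $R$-points of the Grassmannian $\Gr(r,V)$. Inclusion of one subspace in another is a closed condition. If $U\subset U'$ are subspaces then $U$ is a summand of $U'$. In particular, {\em an inclusion between subspaces of the same rank is an equality}. We use this fact repeatedly.

A {\em frame} in a locally free module of rank $m$ is a sequence of $m+1$ subspaces of rank one, any $m$ of which span. Locally one can choose a basis so that the frame consists of the coordinate lines and the line spanned by $(1,\ldots,1)$. Hence an automorphism preserving each line of a frame is a scalar, and the scheme of frames is smooth and surjective over the base.

\section{Moduli of diagrams}\label{Diagrams}

In this section we define diagrams and show that their moduli schemes are multigraded Hilbert schemes in three variables. We work on the universal cover $\RR^2$ of the cylinder, with coordinates $(\theta,\eta)$ and deck transformation $\theta\mapsto\theta+1$. Fix $n\geq1$ and set $V:=V_{[0,n-1]}$.

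\begin{defn}\label{diagram}
A {\em diagram} $\DD$ of size $n$ is a finite family of compact connected sets $K_\alpha\subset\RR^2$, each with a {\em rank} $r_\alpha\in\{1,\ldots,n\}$. The translates $K_{\alpha,j}:=K_\alpha+(j,0)$, for $j\in\ZZ$, are the {\em pieces} of $\DD$, and $K_{\alpha,j}$ has rank $r_\alpha$. We require that
\begin{enumerate}
\item[i)] each $K_\alpha$ lies in the strip $-\frac12<\theta<1$ and meets the strip $0<\theta<\frac12$;
\item[ii)] pieces of the same rank with different indices are disjoint.
\end{enumerate}
\end{defn}

\begin{defn}\label{config}
A {\em configuration} of $\DD$ over $R$ is a family of subspaces $U_\alpha\subset V$ of rank $r_\alpha$ such that
\[t^iU_\alpha\subset t^jU_\beta\quad\text{whenever } K_{\alpha,i}\cap K_{\beta,j}\neq\emptyset\text{ and } r_\alpha<r_\beta.\]
Configurations are the $R$-points of a closed subscheme $\MM(\DD)\subset\prod_\alpha\Gr(r_\alpha,V)$, which we call the {\em moduli scheme} of $\DD$.
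\end{defn}

\begin{ex}
Take $n=3$ and let $\DD$ consist of two crossing arcs, of ranks $1$ and $2$, in the strip $0<\theta<\frac12$. Then $\MM(\DD)$ is the variety of complete flags in $V$.
\end{ex}

\begin{thm}\label{realize}
For every diagram $\DD$ there exist an integer $N$ and a function $h\colon\ZZ^2\to\NN$ of finite support such that $\MM(\DD)\cong\Hilb^h_S$ for the grading \textup{(\ref{grading})}.
\end{thm}

\begin{proof}
Throughout, $N$ is an even integer that is large in terms of $\DD$.

We first describe the homogeneous ideals. The degree map $\ZZ^3\to\ZZ^2$, $p\mapsto(|p|,p_2+Np_3)$, is surjective, and its kernel is generated by $u=(N-1,-N,1)$. The monomials of degree $\deg p$ are those with exponent $p+ju$, where $j$ lies in
\begin{equation}\label{J}
J(p):=\{j\in\ZZ\mid p_1+(N-1)j\geq0,\ \ Nj\leq p_2,\ \ p_3+j\geq0\}.
\end{equation}
Sending the monomial with exponent $p+ju$ to $t^j$ identifies $R\otimes S_{\deg p}$ with $V_{J(p)}$. Multiplication by the $i$th variable becomes the inclusion $V_{J(p)}\subset V_{J(p+\ee_i)}$. A homogeneous ideal is therefore the same as a family of submodules $I_p\subset V_{J(p)}$, for $p\in\ZZ^3$, with
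\begin{equation}\label{ideal}
I_{p-u}=tI_p\qquad\text{and}\qquad I_q\subset I_p\ \text{ for } q\leq p.
\end{equation}

Next we place the diagram in the lattice. Rescaling $\eta$ does not change $\MM(\DD)$. By compactness and Definition \ref{diagram} i), we may thus assume that each $K_\alpha$ is contained in the first of the open sets
\[\Omega=\{\theta>-\tfrac12,\ \ \theta+\eta<1,\ \ |\eta|<1\},\qquad \Omega_0=\Omega\cap\{\theta<\tfrac12,\ \ \theta+\eta>0\}\]
and meets the second. Set $d=(n+\frac52)N$ and $D=d+2n+2$, and define an affine automorphism of $\RR^2$ by
\[\varphi(p_2,p_3)=\Big(\frac{p_2}{N}-n+\frac12,\ \ \frac{p_3}{N}+\frac{p_2}{N^2}-2\Big).\]
Replacing $p$ by $p-u$ adds $(1,0)$ to $\varphi(p_2,p_3)$. For each piece define
\begin{align*}
B_{\alpha,j}&:=\big\{b\in\ZZ^2\ \big|\ \varphi(b+[0,1]^2)\cap K_{\alpha,j}\neq\emptyset\big\},\\
C_{\alpha,j}&:=\big\{p\in\ZZ^3\ \big|\ (p_2,p_3)\in B_{\alpha,j},\ \ |p|\in\{d+2r_\alpha,\,d+2r_\alpha+1\}\big\}.
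\end{align*}
Note that $C_{\alpha,j}=C_{\alpha,0}-ju$, and that $|p|<D$ on these sets. We say that the piece $K_{\alpha,j}$ {\em lies below} $p\in\ZZ^3$ if $q\leq p$ for some $q\in C_{\alpha,j}$. We claim that the following hold.
\begin{enumerate}
\item[(a)] Any two points of $C_{\alpha,0}$ are joined inside $C_{\alpha,0}$ by steps $\pm\ee_i$.
\item[(b)] We have $V\subset V_{J(p)}$ for all $p\in C_{\alpha,0}$, with equality for at least one such $p$.
\item[(c)] If $K_{\alpha,i}$ meets $K_{\beta,j}$ and $r_\alpha<r_\beta$, then $q\leq p$ for some $q\in C_{\alpha,i}$ and $p\in C_{\beta,j}$.
\item[(d)] If $|p|<D$, then any two pieces lying below $p$ meet.
\end{enumerate}

For (a), suppose that $B_{\alpha,0}$ splits into two nonempty parts such that no square of one shares an edge with a square of the other. The two unions of squares are closed, and they cover the connected set $\varphi^{-1}(K_\alpha)$, so they share one of its points. All the squares containing this point belong to $B_{\alpha,0}$, and they are connected through common edges. This is a contradiction, so $B_{\alpha,0}$ is connected under unit steps. Now adding $\ee_1$, $\ee_2$ or $\ee_3$ raises $|p|$ by one and changes $(p_2,p_3)$ by $(0,0)$, $(1,0)$ or $(0,1)$ respectively. This gives (a).

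For (b), take $p\in C_{\alpha,0}$ and write $(\theta,\eta)=\varphi(p_2,p_3)$. This point is within distance $O(1/N)$ of $K_\alpha$, and
\[\frac{p_1}{N}=1-\theta-\eta+O(1/N),\qquad \frac{p_2}{N}=n-\frac12+\theta,\qquad \frac{p_3}{N}=2+\eta+O(1/N).\]
Since $K_\alpha$ is a compact subset of $\Omega$, we get $p_1\geq0$, $p_2\geq(n-1)N$ and $p_3\geq0$. By (\ref{J}), the set $J(p)$ contains $0,\ldots,n-1$. Fix a point of $K_\alpha\cap\Omega_0$ and choose $p$ so that the image of its square contains this point. Then we also have $p_1<N-1$ and $p_2<nN$, so $J(p)=\{0,\ldots,n-1\}$.

For (c), a common point of the two pieces gives a common element of $B_{\alpha,i}$ and $B_{\beta,j}$. Take $q$ and $p$ over this element. Then $p-q$ is a positive multiple of $\ee_1$.

For (d), if $q\in C_{\alpha,j}$ and $q\leq p$ then $|p-q|\leq2n$. Thus $\varphi(p_2,p_3)$ is within distance $O(1/N)$ of every piece lying below $p$. On the other hand, the pieces are the integer translates of finitely many compact sets, so there is a positive lower bound for the distance between two disjoint pieces. This proves (d) for large $N$.

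Let $|p|<D$. By (d) and Definition \ref{diagram} ii), the pieces lying below $p$ have distinct ranks. If there are any, call the one of largest rank the {\em top piece} at $p$ and let $r(p)$ be its rank. Otherwise put $r(p)=0$. Then $r(p-u)=r(p)$, and $r(p)\leq\#J(p)$ by (b). The top piece at a point $p\in C_{\alpha,j}$ is $K_{\alpha,j}$ itself, because $|q|>|p|$ for every $q\in C_{\beta,i}$ with $r_\beta>r_\alpha$. Define
\[h(\deg p):=\begin{cases}\#J(p)-r(p)&\text{if }|p|<D,\\ 0&\text{if }|p|\geq D.\end{cases}\]
This function has finite support. An $R$-point of $\Hilb^h_S$ is a family satisfying (\ref{ideal}) in which $I_p$ is a subspace of rank $r(p)$ for $|p|<D$, and $I_p=V_{J(p)}$ for $|p|\geq D$.

Given such a family, (a) shows that $I_p$ is independent of $p\in C_{\alpha,0}$. Call this module $U_\alpha$. By (b) it is a subspace of $V$ of rank $r_\alpha$. We have $I_p=t^jU_\alpha$ on $C_{\alpha,j}$, so $(U_\alpha)$ is a configuration by (c). Moreover, if $K_{\alpha,j}$ is the top piece at $p$, then $I_p$ contains $t^jU_\alpha$ and has the same rank. Therefore
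\begin{equation}\label{recover}
I_p=\begin{cases}0&\text{if }|p|<D\text{ and no piece lies below }p,\\ t^jU_\alpha&\text{if }|p|<D\text{ and the top piece at $p$ is }K_{\alpha,j},\\ V_{J(p)}&\text{if }|p|\geq D.\end{cases}
\end{equation}

Conversely, given a configuration, define $I_p$ by (\ref{recover}). By (b) this is a subspace of $V_{J(p)}$ of the required rank, and clearly $I_{p-u}=tI_p$. Let $q\leq p$. The inclusion $I_q\subset I_p$ needs checking only when $|p|<D$ and $q$ has a top piece. That piece lies below $p$. By (d), it either is the top piece at $p$, or meets it and has smaller rank. In both cases $I_q\subset I_p$. The two constructions are mutually inverse and commute with base change, as required.
\end{proof}

The grading group plays a minor role, as the next proposition shows.

\begin{prop}\label{regrade}
For every diagram $\DD$, the scheme $\MM(\DD)$ is a multigraded Hilbert scheme of $\ZZ[x,y,z]$ for a positive $\ZZ$-grading and a Hilbert function of finite support. It is also a multigraded Hilbert scheme of $\ZZ[x,y,z]$ for a grading by $\ZZ/L\ZZ$ in which the degrees of the variables generate the group, for every sufficiently large $L$.
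\end{prop}

\begin{proof}
Take $N$, $D$ and $h$ as in the proof of Theorem \ref{realize}, and put $\mathfrak m=(x,y,z)$. Choose $a>ND$ and give $x,y,z$ the weights $a$, $a+1$, $a+N$. A monomial of bidegree $(s,w)$ has weight $sa+w$, where $0\leq w\leq Ns$. So the monomials of weight less than $Da$ are exactly those outside $\mathfrak m^D$, and for these the weight determines the bidegree. Define $h'(sa+w)=h(s,w)$ for the bidegrees of such monomials, and $h'=0$ elsewhere. The functions $h$ and $h'$ then define the same set of ideals over every ring.

Now let $L>D(a+N)$ and reduce the weights modulo $L$. Let $h''$ take the value $h'(e)$ on the class of $e\in\{0,\ldots,L-1\}$. The monomials of total degree $D$ have weights between $Da$ and $L-1$, where $h'$ vanishes. Hence every ideal with Hilbert function $h''$ contains $\mathfrak m^D$. The gradings by $\ZZ$ and by $\ZZ/L\ZZ$ give the same decomposition of $S/\mathfrak m^D$, so $h''$ defines the same ideals as $h'$.
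\end{proof}

\section{Disconnected Hilbert schemes}\label{Disconnected}

We now construct a diagram whose moduli scheme is finite. It has two parts. The first winds around the cylinder and forces a pair of opposite flags. The second lies in a disc and imposes Schubert conditions with respect to these flags. Throughout this section we fix $k\geq2$ and put $n=2k$.

\begin{lemma}\label{flags}
For $1\leq r\leq n$, let $F_r$ and $G_r$ be subspaces of $V$ of rank $r$. The conditions
\[F_s\subset F_r,\qquad tF_s\subset F_r,\qquad G_s\subset G_r,\qquad G_s\subset tG_r\qquad(s<r)\]
hold if and only if $F_r=V_{[0,r-1]}$ and $G_r=V_{[n-r,n-1]}$ for all $r$.
\end{lemma}

\begin{proof}
The stated coordinate subspaces satisfy the conditions. For the converse, use descending induction, starting from $F_n=G_n=V$. If the claim holds for $r$, then
\[F_{r-1}\subset V\cap t^{-1}F_r=V_{[0,r-2]}\qquad\text{and}\qquad G_{r-1}\subset V\cap tG_r=V_{[n-r+1,n-1]}.\]
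Both are inclusions between subspaces of rank $r-1$, so they are equalities.
\end{proof}

For $0\leq i\leq k$, let $W_i=\{i,i+1,\ldots,i+k-1\}$, and let $W_i^c$ be its complement in $\{0,\ldots,n-1\}$.

\begin{lemma}\label{windows}
Let $Z$ be the scheme parametrizing subspaces $U$, $\ell_0,\ldots,\ell_k$ and $E_0,\ldots,E_k$ of $V$, of ranks $2$, $1$ and $k+1$ respectively, such that
\[\ell_i\subset U\subset E_i,\qquad \ell_i\subset V_{W_i},\qquad V_{W_i^c}\subset E_i\qquad(0\leq i\leq k).\]
Then $Z$ is the disjoint union of $k$ copies of $\Spec(\ZZ)$.
\end{lemma}

\begin{proof}
Take an $R$-point of $Z$, and let $\pi_i\colon V\to V$ be the coordinate projection onto $V_{W_i}$. Since $E_i$ contains $\ker(\pi_i)$, its image $\pi_i(E_i)$ is a subspace of rank one. The inclusions
\[\ell_i\subset\pi_i(U)\subset\pi_i(E_i)\]
are therefore equalities. It follows that
\begin{equation}\label{determined}
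\ell_i=\pi_i(U),\qquad E_i=\ell_i\oplus V_{W_i^c},\qquad \pi_i(U)\subset U.
\end{equation}

For $0\leq j\leq k-1$ we have $W_j\setminus W_{j+1}=\{j\}$ and $W_{j+1}\setminus W_j=\{j+k\}$. So $\pi_j(1-\pi_{j+1})$ and $\pi_{j+1}(1-\pi_j)$ are the projections onto $Rt^j$ and $Rt^{j+k}$. By (\ref{determined}) they preserve $U$, which gives $U=\bigoplus_{j=0}^{n-1}(U\cap Rt^j)$. As $U$ is a summand of $V$, each $U\cap Rt^j$ is a summand of $Rt^j$, and so is generated by an idempotent multiple of $t^j$. After decomposing $\Spec(R)$ into finitely many open and closed subschemes, we may assume that $U=V_J$ for a set $J$ with two elements.

Because $\pi_i(U)$ has rank one, $J$ meets each $W_i$ exactly once. Comparing $W_j$ with $W_{j+1}$ shows that $j\in J$ if and only if $j+k\in J$. Hence $J=\{j,j+k\}$ for a unique $j\in\{0,\ldots,k-1\}$. Conversely, each of these $k$ sets meets every $W_i$ exactly once, and gives a point of $Z$ by (\ref{determined}). The $R$-points of $Z$ are thus the locally constant functions $\Spec(R)\to\{0,\ldots,k-1\}$.
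\end{proof}

\begin{ex}
For $k=2$ the subspace $U$ is a line in $\PP^3$ that is required to meet the four sides of a skew quadrilateral. The two solutions are the diagonals.
\end{ex}

\begin{thm}\label{points}
For every $k\geq2$ there is a multigraded Hilbert scheme of $\ZZ[x,y,z]$ that is isomorphic to the disjoint union of $k$ copies of $\Spec(\ZZ)$. The grading may be taken to be a positive $\ZZ$-grading, and the Hilbert function to have finite support.
\end{thm}

\begin{proof}
By Proposition \ref{regrade} it suffices to find a diagram $\DD$ with $\MM(\DD)\cong Z$. Choose real numbers
\[0<\theta_1<\cdots<\theta_5<\tfrac12<c_0<\cdots<c_n<1.\]
We label each set by the subspace it is to carry, and give it the rank of that subspace. Put
\[K(U)=\{\theta_3\}\times[0,k],\qquad K(\ell_i)=[\theta_1,\theta_3]\times\{k-i\},\qquad K(E_i)=[\theta_3,\theta_5]\times\{i\}.\]
For $1\leq r\leq n$, the sets $K(F_r)$ and $K(G_r)$ are the unions of the segments in the following table. When $r=k$ both vertical segments are included.
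\[\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
&\text{for all }r&\text{if }r\geq k&\text{if }r\leq k\\ \hline
K(F_r)&[c_r-1,\,c_{r-1}]\times\{k+1\}&\{\theta_1\}\times[2k-r,\,k+1]&\{\theta_4\}\times[r,\,k+1]\\
K(G_r)&[c_{n+1-r}-1,\,c_{n-r}]\times\{-1\}&\{\theta_2\}\times[-1,\,r-k]&\{\theta_5\}\times[-1,\,k-r]
\end{array}\]
Each vertical segment ends on the horizontal segment in its row. So all the sets are connected, and they satisfy Definition \ref{diagram} i). Up to simultaneous translation, the intersections between different pieces are exactly the following.
\begin{enumerate}
\item[(1)] Any two of the sets $K(F_r)$ meet, and $K(F_s)+(1,0)$ meets $K(F_r)$ if and only if $s<r$.
\item[(2)] Any two of the sets $K(G_r)$ meet, and $K(G_r)+(1,0)$ meets $K(G_s)$ if and only if $s<r$.
\item[(3)] $K(\ell_i)$ meets $K(F_r)$ for $r\geq k+i$, and meets $K(G_r)$ for $r\geq 2k-i$.
\item[(4)] $K(E_i)$ meets $K(F_r)$ for $r\leq i$, and meets $K(G_r)$ for $r\leq k-i$.
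\item[(5)] $K(U)$ meets every $K(\ell_i)$ and every $K(E_i)$, and $K(\ell_i)$ meets $K(E_{k-i})$.
\end{enumerate}
Since $k\geq2$, no two pieces of the same rank meet. We therefore have a diagram $\DD$.

By Lemma \ref{flags}, the conditions coming from (1) and (2) say that $F_r=V_{[0,r-1]}$ and $G_r=V_{[n-r,n-1]}$. Setting $F_0=G_0=0$, those coming from (3) and (4) become
\[\ell_i\subset F_{k+i}\cap G_{2k-i}=V_{W_i}\qquad\text{and}\qquad E_i\supset F_i+G_{k-i}=V_{W_i^c}.\]
Finally, (5) gives $\ell_i\subset U\subset E_i$, together with the inclusion $\ell_i\subset E_{k-i}$, which follows from these. Hence $\MM(\DD)\cong Z$, and Lemma \ref{windows} completes the proof.
\end{proof}

\begin{coro}\label{orbifold}
For every $k\geq 2$ there exist a finite cyclic group $G\subset\GL(3,\CC)$ and a representation $\rho$ of $G$ such that $\Hilb^\rho([\CC^3/G])$ consists of $k$ reduced points.
\end{coro}

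\begin{proof}
Apply the second statement of Proposition \ref{regrade} to the diagram above and take the complex fibre. The action of $G=\mu_L$ is faithful because the degrees of the variables generate $\ZZ/L\ZZ$.
\end{proof}

\begin{rmk}
Taking $L$ prime, we can arrange that $G$ acts freely away from the origin. The group is not contained in $\SL(3,\CC)$ for large $L$, and $\rho$ is not the regular representation.
\end{rmk}

\section{Application to three-manifold groups}\label{Three}

In this section we use Theorem \ref{realize} to realize representation schemes, up to smooth morphisms. Fix $m\geq2$ and put $n=2m$. Our diagrams will lie in the strip $0<\theta<\frac12$, so the shift $t$ plays no part. The passage from complementary subspaces on the faces of a planar graph to a local system on a double cover is borrowed from spectral networks and Legendrian surfaces; see Gaiotto-Moore-Neitzke \cite{GMN} and Treumann-Zaslow \cite{TZ} for the case $m=1$.

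Fix $g\geq0$. Choose $g+1$ disjoint closed round discs in $\RR^2\subset S^2$, and cut each one along a diameter. The circles and diameters form a trivalent graph $\Gamma$. Its faces are the outer face $P$ and the half-discs $A_i,B_i$ for $0\leq i\leq g$. Take two copies $X^-$ and $X^+$ of each closed face $X$. Whenever faces $X$ and $X'$ share an edge, glue $X^-$ to $X'^+$ and $X^+$ to $X'^-$ along that edge. The six corners above a vertex are glued in a cycle. So the result is a double cover $\Sigma\to S^2$ branched at the vertices of $\Gamma$, and $\Sigma$ is a closed orientable surface.

Enlarge the discs slightly. Each then contains two branch points, so its preimage is an annulus. The rest of $\Sigma$ consists of two spheres with $g+1$ holes, one in $P^-$ and one in $P^+$. Hence $\Sigma$ bounds a handlebody $\mathcal H$ of genus $g$, made of two balls joined by $g+1$ handles. The group $\pi_1(\mathcal H)$ is freely generated by the loops that leave $P^-$ through the $i$th handle and return through the $0$th, for $1\leq i\leq g$.

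Let $T$ be the scheme parametrizing a subspace $U_X\subset V$ of rank $m$ for each face $X$, such that $U_X\oplus U_{X'}=V$ whenever $X$ and $X'$ share an edge. Attach the module $U_X$ to $X^-$ and the module $V/U_X$ to $X^+$. Across an edge, identify these modules by the natural isomorphisms
\begin{equation}\label{transition}
U_X\longrightarrow V/U_{X'}.
\end{equation}
We write $\widetilde T\to T$ for the $\GL_m$-torsor of bases of $U_P$.

\begin{lemma}\label{holonomy}
The isomorphisms \textup{(\ref{transition})} define a family of flat projective bundles on $\Sigma$, whose holonomy factors through $\pi_1(\mathcal H)$. The resulting morphism
\[\widetilde T\longrightarrow\Hom(\pi_1(\mathcal H),\PGL_m)=\PGL_m^g\]
is smooth, surjective and equivariant for conjugation.
\end{lemma}

\begin{proof}
Consider the composite
\[\phi_i\colon\ U_P\xrightarrow{\ \sim\ }V/U_{A_i}\xleftarrow{\ \sim\ }U_{B_i}\xrightarrow{\ \sim\ }V/U_P,\]
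which is transport from $P^-$ to $P^+$ through the $i$th annulus. In the decomposition $V=U_P\oplus U_{A_i}$, the subspace $U_{B_i}$ is the graph of an isomorphism $f\colon U_P\to U_{A_i}$, and $\phi_i(v)$ is the class of $f(v)$. To complete a turn around a branch point we continue with
\[V/U_P\xleftarrow{\ \sim\ }U_{A_i}\xrightarrow{\ \sim\ }V/U_{B_i}\xleftarrow{\ \sim\ }U_P.\]
This sends the class of $f(v)$ to $-v$, because $v+f(v)\in U_{B_i}$. So the holonomy around each branch point is the scalar $-1$, and the projectivized bundle extends to a flat bundle on $\Sigma$. The meridian of each handle can be pushed into $P^-$, where the bundle is constant. The holonomy therefore factors through $\pi_1(\mathcal H)$, and it sends the $i$th generator to the class of $\phi_0^{-1}\phi_i$.

Once $U_P$ and $U_{A_i}$ are fixed, choosing $U_{B_i}$ is equivalent to choosing an arbitrary isomorphism $\phi_i$. Let $T'$ parametrize the subspace $U_P$ with a basis, the complements $U_{A_i}$ and the isomorphism $\phi_0$. It is smooth and surjective over $\Spec(\ZZ)$, and the matrices of the maps $\phi_0^{-1}\phi_i$ identify $\widetilde T$ with $T'\times\GL_m^g$. The morphism in the statement is the projection to $\GL_m^g$ followed by the quotient map to $\PGL_m^g$, so it is smooth and surjective. Changing the basis of $U_P$ conjugates these matrices.
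\end{proof}

\begin{thm}\label{manifold}
Let $M$ be a compact connected orientable three-manifold, possibly with boundary, and let $m\geq2$. There exist an open subscheme $H^\circ$ of a multigraded Hilbert scheme of $\ZZ[x,y,z]$, a $\GL_m$-torsor $Y\to H^\circ$ and a smooth surjective morphism
\[Y\longrightarrow\Hom(\pi_1(M),\PGL_m)\]
that is equivariant for the conjugation action on the target.
\end{thm}

\begin{proof}
Choose a handle decomposition of $M$ with one $0$-handle. The union of the handles of index $0$ and $1$ is an orientable handlebody, which we identify with $\mathcal H$ for the appropriate $g$. The $2$-handles are attached along disjoint simple closed curves $\gamma_1,\ldots,\gamma_s\subset\Sigma$, and $\pi_1(M)$ is the quotient of $\pi_1(\mathcal H)$ by the normal subgroup that they generate. Replace each $\gamma_j$ by $m+1$ disjoint parallel copies. After a small isotopy, the projections of all these curves to $S^2$ avoid $\infty$ and the vertices of $\Gamma$, and cross the edges transversally at distinct points. Cut the curves at these crossings. Each resulting arc lies in a single $X^-$ or $X^+$, and the signs alternate along each curve. A curve with no crossings counts as one arc.

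We define a diagram $\DD$ with three kinds of sets:
\begin{itemize}
\item the projection of each arc lying in some $X^-$, with rank $1$;
\item the projection of each arc lying in some $X^+$, with rank $m+1$;
\item for each face $X$, a compact connected subset of the interior of $X\setminus\{\infty\}$ that meets the projection of every arc over $X$, with rank $m$.
\end{itemize}
Shrink the picture so that it lies in the strip $0<\theta<\frac12$. Distinct arcs in the same $X^\pm$ have disjoint projections. The projections of arcs over different faces meet only when the arcs are consecutive on a curve, and then their ranks differ. So $\DD$ is a diagram, and $\MM(\DD)$ is a multigraded Hilbert scheme of $\ZZ[x,y,z]$ by Theorem \ref{realize}.

Let $H'\subset\MM(\DD)$ be the open subscheme on which the subspaces $U_X$ carried by the faces give a point of $T$. An arc in $X^-$ carries a line $\ell\subset U_X$. An arc in $X^+$ carries a subspace $E\supset U_X$ of rank $m+1$, that is, a line in $V/U_X$. If the projections of two such arcs meet, the condition $\ell\subset E$ is automatic. For consecutive arcs in $X^-$ and $X'^+$, the condition $\ell\subset E$ says that the two lines correspond under (\ref{transition}). There are no other conditions. Thus $H'$ parametrizes a point of $T$ together with, for each of the $s(m+1)$ curves, a line fixed by the holonomy along that curve.

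Parallel transport across an annulus containing the $m+1$ copies of $\gamma_j$ moves their lines into one fibre and identifies their holonomies. Let $H^\circ\subset H'$ be the open subscheme on which these $m+1$ lines form a frame, for every $j$. A projective automorphism fixes every line of a frame if and only if it is the identity. Let $T_0\subset T$ be the closed subscheme on which the holonomy along every $\gamma_j$ is trivial. We conclude that $H^\circ$ parametrizes a point of $T_0$ together with $s$ arbitrary frames. In particular, $H^\circ\to T_0$ is smooth and surjective.

Put $\widetilde T_0=T_0\times_T\widetilde T$ and $Y=H^\circ\times_T\widetilde T$. Then $Y\to H^\circ$ is a $\GL_m$-torsor, and $Y\to\widetilde T_0$ is smooth and surjective. The scheme $\widetilde T_0$ is the inverse image of the closed subscheme $\Hom(\pi_1(M),\PGL_m)\subset\PGL_m^g$ under the morphism of Lemma \ref{holonomy}. It is therefore smooth and surjective over that subscheme, and the composite morphism from $Y$ has the required properties.
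\end{proof}

\begin{coro}\label{genus}
For every $g_0$ there is a multigraded Hilbert scheme of $\CC[x,y,z]$ with an irreducible component that admits a dominant rational map to a curve of genus at least $g_0$.
\end{coro}

\begin{proof}
Macasieb-Petersen-van Luijk \cite{MPL} showed that the $\PGL_2(\CC)$-character varieties of two-bridge knot groups have one-dimensional irreducible components of arbitrarily large genus. Let $M$ be the exterior of a knot with such a component $C$ of genus at least $g_0$, and apply Theorem \ref{manifold} with $m=2$. Over $\CC$, the morphism from $Y$ to the character variety is surjective and $\GL_2$-invariant. It descends to a surjective morphism from $H^\circ$. Since $C$ is an irreducible component of the target, some irreducible component of $H^\circ$ dominates it. The closure of this component in the Hilbert scheme is the one we seek.
\end{proof}

\begin{ex}
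Let $M$ be a lens space with $\pi_1(M)=\ZZ/l\ZZ$, let $m=2$, and let $\zeta$ be a primitive $l$th root of unity. The function $\textup{tr}^2/\det$ of a generator descends to $H^\circ$. Over $\overline{\QQ}$ it takes finitely many values, one of which is $2+\zeta+\zeta^{-1}$. So the Hilbert scheme has a geometric irreducible component whose field of definition contains $\QQ(\zeta+\zeta^{-1})$.
\end{ex}

\begin{rmk}
Theorem \ref{manifold} falls short of Murphy's law in the sense of Vakil \cite{Vakil}, because the relations that we impose must be represented by disjoint curves on an orientable surface. We do not know whether every singularity type of finite type over $\ZZ$ occurs on a multigraded Hilbert scheme in three variables.
\end{rmk}

\end{document}
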